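# Exact critical velocities for the nucleation of singly and multiply charged vortex dipoles in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the velocities at which a moving obstacle that slowly splits in two nucleates a vortex dipole of any prescribed charge in a uniform two-dimensional Bose-Einstein condensate (BEC). In a large system the charge steps from $N-1$ to $N$ at $v_N=(2N-1)\pi\hbar/(4mR)$, where $R$ is the logarithmic capacity of the obstacle when it splits. For two discs of radius $a$, $v_N=(N-\frac12)\hbar/(ma)$. We prove this from the undamped, time-dependent Gross-Pitaevskii equation for steep obstacles, small healing length and slow manipulation. The thresholds do not involve the speed of sound, and the energy left in sound before release can be made arbitrarily small. All $N$ quanta stay pinned while the obstacles shrink to a fixed multiple of the healing length.

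---

A vortex bound to an antivortex is the simplest vortex structure that transports momentum through a planar superfluid. Such dipoles govern the onset of drag and serve as projectiles in vortex collision experiments [1]. One would therefore like to know in advance how many quanta of circulation a given motion of an obstacle will produce. In this paper we answer that question exactly for one class of motions, and for every charge.

Neely *et al.* [2] nucleated single dipoles reproducibly by moving an oblate BEC past a laser beam. They measured a threshold of 170–190 µm/s, about a tenth of the sound speed $c$, and saw multiply charged dipoles above about 200 µm/s. Thresholds for such shedding have been estimated from energetics [3] and from the onset of supersonic flow [4], and computed numerically [5]. Rigorous work has addressed stationary flows [6].

Closest to the present work is the "chopsticks" technique of Samson *et al.* [7] and Gertjerenken *et al.* [8], in which two overlapping beams advance while separating. Simulations in Ref. [7] showed that a front-to-back phase difference below $\pi$ leaves no vortex, and that one between $\pi$ and $3\pi$ leaves one pinned pair. Larger differences gave further vortices, which did not stay pinned. The protocol and this phase rule are due to those authors. However, we know of no formula for the threshold speeds, and of no proof that the Gross-Pitaevskii equation (GPE) obeys the rule. Here we provide both, and show that any fixed number of quanta can be retained without damping.

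We consider a periodic square of side $L$ and set $\hbar=m=1$ except in final formulas. In a frame moving with the obstacles at velocity $v\,\mathbf e_x$, the GPE can be scaled to

$$2i\,\partial_tu=-D^2u+Vu+|u|^2u,\qquad D=\nabla-iv\,\mathbf e_x. \tag{1}$$

The conserved norm $\mathcal N=\int|u|^2$ is proportional to the atom number times the coupling constant. The healing length $\xi$ is of order $L\mathcal N^{-1/2}$.

Let $O_+$ be a smooth, strictly convex body in $y\ge0$ that touches the $x$ axis at the origin, and let $O_-$ be its mirror image. The sequence is smooth in $\tau=t/T\in[0,1]$, keeps both bodies within $L/4$ of the origin, and has three stages.

1. The touching bodies accelerate from rest to the sweep speed $v_s$.
2. At speed $v_s$ they are displaced by $\pm s\,\mathbf e_y$, with $s$ increasing from zero.
3. Remaining smooth, convex and disjoint, they are deformed into discs at chosen positions, which then shrink to radius $b$. The speed may vary in $[0,v_s]$.

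The bodies are realized by smooth potentials $V\ge0$ with a steepness parameter $\lambda$. As $\lambda\to\infty$ we require $V\to\infty$ inside the bodies and $V\to0$ outside, locally uniformly in position and $\tau$. For discs of radius $a$ centered at $\mathbf r_\pm$, tall Gaussian beams $\exp[\lambda(a^2-|\mathbf r-\mathbf r_\pm|^2)]$ are an example.

The thresholds are fixed by one classical quantity. Let $\Phi$ be the potential of ideal flow past the touching bodies. It is harmonic, has finite kinetic energy and no normal derivative at the walls, and $\Phi-x$ is periodic. It has limits $\Phi(0^\pm)$ on the two sides of the contact point. Define

$$K=\Phi(0^+)-\Phi(0^-),\qquad v_N=\frac{(2N-1)\pi\hbar}{mK}. \tag{2}$$

We take $L$ large enough that $K>0$; see Eq. (4).

**Theorem.** *Let $v_s>0$ satisfy $v_N<v_s<v_{N+1}$ for an integer $N\ge0$. There are constants $\mathcal N_0$ and $b_0$, depending only on $v_s$ and the geometry, such that the following holds for $\mathcal N\ge\mathcal N_0$ and $b\ge b_0\mathcal N^{-1/2}$.*

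*(i) With hard walls there is a continuous family $U_\tau$ of stationary states of norm $\mathcal N$ that starts at the ground state. Each is a strict local energy minimum up to a global phase, and has no zero in the fluid.*

*(ii) Once the bodies are apart, the phase of $U_\tau$ winds by $\pm2\pi N$ around $O_\pm$.*

*(iii) The solution of Eq. (1) that starts in the ground state follows this family:*

$$\lim_{\lambda\to\infty}\ \limsup_{T\to\infty}\ \sup_{0\le t\le T}\ \min_\gamma\|u(t)-e^{i\gamma}U_{t/T}\|_{H^1}=0. \tag{3}$$

The proof is in the auxiliary material. Its main difficulty is the moment at which fluid first enters the gap, where no hydrodynamic approximation is valid. We avoid solving for the flow there. Positivity of the mean-field Hamiltonian on small discs confines the phase to a range narrower than $\pi$, and that confinement in turn makes the Hamiltonian strictly positive. The two properties therefore persist through the change of topology.

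To evaluate $K$, let $Z(z)\sim z/R$ map the exterior of $O_+\cup O_-$ conformally onto $|Z|>1$, with $z=x+iy$. This defines the logarithmic capacity $R$. In the infinite plane $\Phi=R\,\mathrm{Re}(Z+1/Z)$, and by mirror symmetry the two sides of the contact correspond to $Z=\pm1$. Including the finite-size error, which is bounded in the auxiliary material, we obtain

$$K=4R+O(L^{-2}),\qquad v_N\to\frac{(2N-1)\pi\hbar}{4mR}\quad(L\to\infty). \tag{4}$$

A connected obstacle of diameter $d_0$ has $d_0/4\le R\le d_0/2$ [9]. Whatever the shape, the limiting $v_1$ thus lies between $\pi\hbar/(2md_0)$ and $\pi\hbar/(md_0)$. For two discs of radius $a$, $\Phi=\mathrm{Re}[\pi a\coth(\pi a/z)]$, so $K=2\pi a$ and

$$v_N=\left(N-\tfrac12\right)\frac{\hbar}{ma}. \tag{5}$$

The first threshold has Mach number $\xi/(\sqrt2a)$, which vanishes for wide obstacles. A single wide hard disc, by contrast, is predicted to shed vortices only near $0.37c$ [4]. For $^{87}$Rb and $a=10$ µm, Eq. (5) gives 37, 110 and 183 µm/s for charges one, two and three. The first value is about $0.02c$ for the sound speed of Ref. [2]. Exactly one pair is produced over a factor of three in velocity.

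If the sequence is halted with the beams on, the pinned dipole persists for all time, and the energy in excitations is $O(T^{-2})$. Alternatively, the beams can be switched off at $b=b_0\mathcal N^{-1/2}$. This leaves free charges $\pm N$ with excitation energy

$$E\le\frac{\hbar^2n}{m}\left[2\pi N^2\ln(L/\xi)+C\right], \tag{6}$$

where $n$ is the bulk density and $C$ is independent of $\xi$. The two net charges then remain separate for a time at least of order $mL^2/[\hbar\ln(L/\xi)]$, which is much longer than $L/c$. For $N=1$ the logarithm can be dropped.

These results concern a uniform two-dimensional condensate at zero temperature. They do not give the threshold of the single soft beam of Ref. [2], nor cover harmonic traps or beams whose height is comparable to the chemical potential. The required $\mathcal N_0$, $\lambda$ and $T$ are not explicit. The steps become sharp as $\xi\to0$, and we do not estimate their width at finite $\xi$.

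In conclusion, we have proved that a splitting obstacle nucleates a vortex dipole whose charge is a staircase function of the sweep speed, and we have located every step. One conformal invariant of the obstacle sets the charge, and the subsequent motion sets the size of the dipole independently.

---

# AUXILIARY MATERIAL FOR: Exact critical velocities for the nucleation of singly and multiply charged vortex dipoles in a Bose-Einstein condensate

This supplement proves the theorem, Eq. (4), and the statements about release. We borrow the division by the ground state from Ref. [10] and the exclusion of zeros by a gradient bound from Ref. [11]. The link between values in a half-plane and positivity of the mean-field operator appears in Ref. [12]. Stable circulating states in a fixed domain are known [13]; here the domain changes topology and the circulation has to be determined.

***Stationary states:*** We write $\langle f,g\rangle=\mathrm{Re}\int\bar fg$. The fluid region is $\Omega$, the distance to the walls is $d$, and $C$ denotes constants independent of $\xi$ and $b$. A hard-wall stationary state is a nonzero $u=\sqrt\mu\,w\in H^1_0(\Omega)$ with

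$$Hw=0,\qquad H=-D^2-\mu(1-\rho^2),\qquad\rho=|w|,\qquad\xi=\mu^{-1/2}.$$

Where $w\ne0$ we write $w=\rho e^{i(\vartheta+vx)}$. Testing the equation with $i\zeta w$ gives, for real Lipschitz $\zeta$,

$$\int\rho^2\nabla\vartheta\cdot\nabla\zeta=0. \tag{A1}$$

Let $\eta$ be the unique positive Dirichlet solution of $-\Delta\eta=\mu(1-\eta^2)\eta$. By Kato's inequality $\rho$ is a subsolution, so $\eta$ exists and $\rho\le\eta\le1$. In particular $\xi\le L\mathcal N^{-1/2}$. Put $f=w/\eta$. For $\eta k\in H_0^1(\Omega)$, integration by parts gives

$$\langle\eta k,H\eta k\rangle=\int\eta^2|Dk|^2-P|k|^2,\qquad P=\mu\eta^4(1-|f|^2)\ge0. \tag{A2}$$

Wherever the walls are smooth and separated on a scale much larger than $\xi$,

$$C^{-1}\min(1,d/\xi)\le\eta\le C\min(1,d/\xi),\qquad|\nabla f|\le C/\xi, \tag{A3}$$

and $\eta\to1$ as $d/\xi\to\infty$. The lower bounds follow by comparison with the solution in an inscribed disc. The upper bounds follow from Schauder estimates on the scale $\xi$, since $w$ and $\eta$ both vanish on the wall.

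The Hessian of the energy is $Q(h)=\langle h,Hh\rangle+2\mu\int(\mathrm{Re}\,\bar wh)^2$, and $iw$ lies in its kernel. We call the state *nondegenerate* if $Q(h)>0$ for all $h\notin i\mathbb Rw$. If $w$ has no zeros and $h=wg$ with $g=\alpha+i\beta$, then $Hw=0$ and Eq. (A1) give

$$Q(h)=\int\rho^2\left(|\nabla g|^2+4\alpha\nabla\vartheta\cdot\nabla\beta\right)+2\mu\rho^4\alpha^2. \tag{A4}$$

Lower bounds on quadratic forms are proved for smooth, compactly supported $h$ and extend by Fatou's lemma. "$H\ge0$ on a disc $B$" refers to the form on $H^1_0(B\cap\Omega)$.

***Classical flows:*** Let $\Omega_0$ be the fluid region at contact. Any function on $\Omega_0$ with finite Dirichlet integral can be approximated, in that integral and in $L^2$ away from the origin, by Lipschitz functions vanishing near the origin. To do so, truncate it, apply a logarithmic cutoff, and smooth. Hence $\Phi$, obtained by minimizing the Dirichlet integral, is unique up to a constant. In the coordinate $Z$ it extends by reflection across $|Z|=1$, so the limits $\Phi(0^\pm)$ exist.

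With a suitable constant, the infinite-plane potential satisfies $\Phi_\infty-x=O(1/|z|)$. Let $\chi$ be a cutoff on the scale $L$. The Laplacian of $x+\chi(\Phi_\infty-x)$ is $O(L^{-3})$, has zero mean, and is supported at $|z|\sim L$. By the Poincaré inequality, this function differs from $\Phi$ by $O(L^{-1})$ in Dirichlet norm. The difference is harmonic in $1<|Z|<L/C$ with a Neumann condition at $|Z|=1$. Its Fourier series then bounds its oscillation on that circle by $O(L^{-2})$, which proves Eq. (4).

For separated bodies, let $\vartheta_{\rm cl}$ be the harmonic Neumann phase with circulations $\pm2\pi N$ for which $\vartheta_{\rm cl}+vx$ has no period along the edges of the square. Let $\ell(\mathbf r)$ be the distance to the nearer centroid. For any $s_0>0$, from $s=s_0$ onward,

$$|\nabla\vartheta_{\rm cl}|\le C/\ell. \tag{A5}$$

Only small discs need an argument, as the other configurations form a compact smooth family. In fixed annuli $b<r<r_0$ write $\vartheta_{\rm cl}=\pm N\varphi+q_\pm$, with $\varphi$ the polar angle. The two terms are orthogonal in the Dirichlet integral. Since $\vartheta_{\rm cl}$ minimizes that integral at given periods, a trial function with $q_\pm=0$ gives

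$$\int_\Omega|\nabla\vartheta_{\rm cl}|^2\le4\pi N^2\ln(r_0/b)+C. \tag{A6}$$

The Dirichlet integrals of $q_\pm$, and of $\vartheta_{\rm cl}$ outside the annuli, are therefore bounded. The series $q_\pm=\mathrm{Re}\sum_ka_k(r^k+b^{2k}r^{-k})e^{ik\varphi}$ and interior estimates give Eq. (A5).

***From a narrow phase range to positivity:***

**Lemma 1.** *Let $B$ be a disc and $\kappa>1$. Suppose that $w\ne0$ on $\bar B\cap\Omega$, and that on each component $\vartheta$ has a continuous branch with range shorter than $\pi/\kappa$. Then for $k,g$ compactly supported in $B\cap\Omega$,*

$$\kappa^2\int\rho^2|\nabla\vartheta|^2|k|^2\le\int\rho^2|\nabla k|^2, \tag{A7}$$

$$\langle wg,Hwg\rangle\ge\tfrac14(1-\kappa^{-2})\int\rho^2|\nabla g|^2. \tag{A8}$$

*The lowest eigenvalue of $H$ on $B$ is strictly positive.*

*Proof.* With $\vartheta_0$ the midpoint of the range, $p=\cos\kappa(\vartheta-\vartheta_0)$ is positive. By Eq. (A1), it solves $\nabla\cdot(\rho^2\nabla p)+\kappa^2\rho^2|\nabla\vartheta|^2p=0$. The right side of Eq. (A7) minus the left is therefore $\int\rho^2p^2|\nabla(k/p)|^2\ge0$.

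For $k=e^{i\vartheta}g$, the equation for $\rho$ gives

$$\langle wg,Hwg\rangle=\int\rho^2\left(|\nabla k|^2-|\nabla\vartheta|^2|k|^2\right).$$

Combining Eq. (A7) with $|\nabla g|^2\le2|\nabla k|^2+2|\nabla\vartheta|^2|k|^2$ proves Eq. (A8). A zero mode would be a nonzero multiple of $w$ on some component. This is impossible, because $w\ne0$ on $\partial B\cap\Omega$. ∎

***From positivity to potential flow:*** Suppose $H\ge0$ on $B$, and let $\chi$ be a real cutoff supported in $B$. Use Eq. (A2) with $k=e^{ivx}\chi$. Then use it with $k=\chi f$, noting that $\langle\chi w,H\chi w\rangle=\int\rho^2|\nabla\chi|^2$. This gives

$$\int P\chi^2\le\int|\nabla\chi|^2,\qquad\int\chi^2\rho^2|\nabla\vartheta|^2\le2\int|\nabla\chi|^2. \tag{A9}$$

These bounds need no regularity of the walls, so they also hold at the contact.

**Lemma 2.** *Consider stationary states with $\xi\to0$, bounded $v$, and $H\ge0$ on a fixed disc in which the walls, if any, converge smoothly. On smaller discs, $|f|\to1$ uniformly up to the walls. Along a subsequence $e^{i\vartheta}$ converges uniformly there, and the limiting phase is harmonic with a Neumann condition.*

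*Proof.* A logarithmic cutoff in Eq. (A9) shows that the integral of $P$ over any disc of radius $\xi$ is $O(1/|\ln\xi|)$. If $|f|\le1-\epsilon$ at the center, Eq. (A3) bounds this integral below by a positive constant depending only on $\epsilon$. Hence $|f|\to1$.

Next consider arcs centered on a wall point, with radii between $\epsilon$ and $\sqrt\epsilon$, and fix $0<p<1$. On the parts where $d<p\xi$, the phase changes by at most $Cp$, by Eq. (A3). Elsewhere $\rho\ge p/C$. By Eq. (A9) and the Cauchy-Schwarz inequality, on at least one arc the total change is at most

$$Cp+Cp^{-1}|\ln\epsilon|^{-1/2}.$$

Testing Eq. (A1) with truncations of $\vartheta$ shows that the phase in the enclosed region lies between its extremes on this arc. Full circles give the same conclusion at interior points. Choosing $p$ and then $\epsilon$ small proves equicontinuity.

Finally, $\rho\nabla\vartheta$ is bounded in $L^2$ and $\rho\to1$ in the fluid. Equation (A1) thus passes to the limit, where it is the weak Neumann problem. ∎

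***Opening of the gap:*** Put $\theta=|v_sK-2\pi N|<\pi$ and $\delta=(\pi-\theta)/8$. Choose $r_1$ so that, on each of the two components of $\bar B(0,2r_1)\cap\Omega_0$, $v_s\Phi$ is within $\delta$ of its limit at the contact. Choose $r_2<r_1/2$ so that every disc $B(\mathbf r,r_2)$ with $|\mathbf r|\ge r_1$ meets at most one body, and $v_s\Phi$ varies by less than $\delta$ on it. These discs and $B(0,2r_1)$ are the *test discs*.

A stationary state is *admissible* if

(a) $H\ge0$ on every test disc, and

(b) $w$ has no zeros on the edges of the square and no winding along them.

**Lemma 3.** *There are $s_0>0$ and $\mathcal N_0$ such that the following holds for $\mathcal N\ge\mathcal N_0$, in stage 1 and in stage 2 up to $s=s_0$. Condition (a) implies $|f|\ge\frac12$ outside $B(0,r_1/2)$. An admissible state has no zeros, satisfies the hypothesis of Lemma 1 on every test disc, and is nondegenerate. For $s>0$ its circulations are $\pm2\pi N$.*

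*Proof.* It suffices to show that every sequence of such states with $s\to0$ and $\mathcal N\to\infty$ has a subsequence satisfying the conclusions. We may assume $v\to v_\infty\le v_s$, with $v=v_s$ whenever $s>0$.

Lemma 2 applies away from the origin and gives the bound on $|f|$. The limiting phase has finite Dirichlet integral on all of $\Omega_0$, by Eq. (A9). By (b) and uniqueness it equals $-v_\infty\Phi$, up to a constant that we remove. On the small test discs, the phase therefore eventually varies by less than $2\delta$.

*The phase in the gap.* Let $F=e^{-ivx}w$. Near the two arcs of $\partial B(0,2r_1)\cap\Omega$, its argument is within $2\delta$ of $-v_\infty\Phi(0^\pm)$. For $s>0$ these two directions make the angle $\theta$, so the boundary values lie in one sector of opening $\theta+4\delta<\pi$. For $s=0$ each component has only one arc, and we use a sector of opening $4\delta$ for each.

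Take any open half-plane $\mathrm{Re}(e^{-i\gamma}F)>0$ that contains the sector without its vertex, and set $p=\mathrm{Re}(e^{-i\gamma}F)$. Then

$$[-\Delta-\mu(1-\rho^2)]p=0.$$

This operator is gauge equivalent to $H$, so it is nonnegative on the disc. The negative part of $p$ has zero boundary values and zero energy, and is therefore itself a solution. It vanishes near the arcs, so the strong maximum principle makes it zero throughout. The same principle gives $p>0$.

Thus $F$ is nonzero and stays in the sector throughout the gap. Lemma 1 now applies on every test disc with $\pi/\kappa=\theta+5\delta$.

*The circulation.* For $s>0$, go from $(-2r_1,0)$ to $(2r_1,0)$ through the gap and return above $O_+$. The first part changes $\vartheta$ by at most $\theta+4\delta$ in modulus. The second changes it by $v_sK$, with error at most $3\delta$. The winding number $n_+$ therefore obeys

$$|2\pi n_+-v_sK|\le\theta+7\delta<\pi,$$

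which forces $n_+=N$. Since there are no zeros in the fluid, (b) gives $n_-=-N$.

*Nondegeneracy.* Take a fixed finite partition $\sum\chi_j^2=1$ subordinate to the test discs. Its gradients vanish on $B(0,r_1/2)$. We have

$$\langle h,Hh\rangle=\sum_j\langle\chi_jh,H\chi_jh\rangle-\int\sum_j|\nabla\chi_j|^2|h|^2.$$

With $h=wg$ and $\|h\|_*^2=\int_{|\mathbf r|>r_1/2}|h|^2$, Eq. (A8) then gives

$$Q(h)\ge C^{-1}\int\rho^2|\nabla g|^2+2\mu\int\rho^4\alpha^2-C\|h\|_*^2. \tag{A10}$$

Suppose that along the sequence $Q(h)\le0$ for some $h\notin i\mathbb Rw$. Subtract a multiple of $iw$ so that $\int_{|\mathbf r|>r_1/2}\rho^2\beta=0$. By Eq. (A10), $\|h\|_*\ne0$, and we normalize it to 1. The two integrals in Eq. (A10) are then bounded. A subsequence of $g$ converges weakly in $H^1_{\rm loc}(\Omega_0)$ to $i\beta_\infty$, where $\beta_\infty$ is real with finite Dirichlet integral.

Away from the origin, $\rho$ is comparable to an increasing function of $d$. Integration along wall normals therefore gives $\int_{d<\epsilon}\rho^2|g|^2\le C\epsilon$ there, so no norm is lost at the walls. Hence $\beta_\infty$ has unit norm and zero mean on $|\mathbf r|>r_1/2$, and is not constant.

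Let $\zeta$ be real, Lipschitz and zero near the origin. Expanding Eq. (A4) gives

$$Q(h)=Q(h-i\zeta w)+\int\rho^2\left(2\nabla\beta\cdot\nabla\zeta-|\nabla\zeta|^2+4\alpha\nabla\vartheta\cdot\nabla\zeta\right).$$

The last term tends to zero, because $\rho\alpha\to0$ in $L^2$ on the support of $\zeta$ and $\rho\nabla\vartheta$ is bounded in $L^2$. Applying Eq. (A10) to the first term yields

$$\liminf Q(h)\ge-C\|\beta_\infty-\zeta\|_*^2+\int_{\Omega_0}\left(2\nabla\beta_\infty\cdot\nabla\zeta-|\nabla\zeta|^2\right).$$

As $\zeta$ approximates $\beta_\infty$, the right side tends to $\int|\nabla\beta_\infty|^2>0$, a contradiction. ∎

***Separated and shrinking obstacles:*** From $s=s_0$ onward, the test discs are $B(\mathbf r,\sigma\ell(\mathbf r))$ with $\mathbf r\in\bar\Omega$. Using Eq. (A5), fix $\sigma$ so small that $\vartheta_{\rm cl}$ varies by less than $\pi/16$ on each. We also require that at $s=s_0$ each lies inside one of the earlier test discs. To condition (b) we add that the circulations are $\pm2\pi N$. By Lemma 3, a state that is admissible at $s_0$ in the earlier sense is also admissible in the new sense.

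**Lemma 4.** *For large $\mathcal N_0$ and $b_0$, condition (a) implies $|f|\ge\frac12$ in $\Omega$. An admissible state satisfies the hypothesis of Lemma 1 with $\kappa=8$ on every test disc, and is nondegenerate.*

*Proof.* Suppose the bound on $|f|$ or on the phase range fails at points $\mathbf r_j$, along a sequence with $\xi/\min_\Omega\ell\to0$. Pass to a subsequence on which the geometry converges. If $\ell(\mathbf r_j)\to0$, first magnify by $1/\ell(\mathbf r_j)$ about the nearer centroid. The limiting region is then the torus with two bodies or points removed, or the plane with one disc or point removed. Lemma 2 applies and gives $|f(\mathbf r_j)|\to1$.

The limits of $\vartheta$ and $\vartheta_{\rm cl}$ are harmonic, obey the Neumann condition, and have the same periods. Neither has flux out of a puncture or at infinity; for $\vartheta$ this follows from Eq. (A1). Both gradients are $O(1/\ell)$ there; for $\vartheta$ this holds because Eq. (A9) bounds the Dirichlet integral on every dyadic annulus.

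The difference of the two limits thus has only removable singularities and is constant. The range of $\vartheta$ on the test disc at $\mathbf r_j$ is at most $\pi/16+o(1)$, which contradicts the assumed failure.

Now take a partition $\sum\chi_j^2=1$ on $\bar\Omega$, subordinate to the test discs, with $\sum|\nabla\chi_j|^2\le C/b^2$. Applying Eq. (A7) to each $\chi_j\alpha$ gives

$$\int\rho^2|\nabla\vartheta|^2\alpha^2\le\tfrac1{64}\int\rho^2|\nabla\alpha|^2+Cb^{-2}\int\rho^2\alpha^2.$$

Equation (A3), with integration along normals in the layer $d<2\xi$, gives

$$\int\rho^2\alpha^2\le C\xi^2\int\left(\rho^2|\nabla\alpha|^2+\mu\rho^4\alpha^2\right).$$

Since $\xi/b\le L/b_0$, for large $b_0$ we obtain

$$\int\rho^2|\nabla\vartheta|^2\alpha^2\le\tfrac1{16}\int\left(\rho^2|\nabla\alpha|^2+\mu\rho^4\alpha^2\right). \tag{A11}$$

Inserting $4|\alpha\nabla\vartheta\cdot\nabla\beta|\le\frac12|\nabla\beta|^2+8|\nabla\vartheta|^2\alpha^2$ in Eq. (A4) gives

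$$Q(h)\ge\int\tfrac12\rho^2|\nabla g|^2+\mu\rho^4\alpha^2,$$

which proves nondegeneracy. ∎

***Continuation:*** Fix $\mathcal N$ and $b$. Let $\mathcal G=(-D^2+V+1)^{-1}$, understood as the Dirichlet resolvent at $\lambda=\infty$. As a map $L^2\to L^6$ it is compact and norm continuous in $(\tau,1/\lambda)$, including at $s=0$.

To see this at $\lambda=\infty$, note that a weak $H^1$ limit of functions with bounded energy vanishes on the limiting bodies, and so belongs to $H^1_0(\Omega)$. Conversely, test functions compactly supported in $\Omega$ remain available for nearby parameters. Solutions with weakly convergent sources therefore converge weakly in $H^1$, and strongly in $L^6$ by Rellich's theorem.

Near a nondegenerate state $u_0$, consider the equations

$$u=\mathcal G[(1+\mu-|u|^2)u],\qquad\int|u|^2=\mathcal N,\qquad\langle iu_0,u\rangle=0$$

for $(u,\mu)\in L^6\times\mathbb C$. Any solution has real $\mu$. The linearization is Fredholm of index zero. An element $(h,\delta\mu)$ of its kernel has $\int\bar u_0h=0$ and hence $Q(h)=0$, so it vanishes. By the implicit function theorem, $u_0$ continues to nearby $(\tau,1/\lambda)$, uniquely up to phase.

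The hard-wall ground state at $\tau=0$ is positive, so $H\ge0$ on all of $\Omega$ and the state is admissible. Admissibility is both open and closed along its continuation.

- *Open.* By Lemmas 1, 3 and 4, the lowest eigenvalue on each test disc is strictly positive. It is lower semicontinuous in the disc and in $\tau$, by Rellich's theorem, and the discs form a compact family. The windings persist because the states converge locally uniformly.
- *Closed.* The lower bounds on $|f|$ give $\mu\le C\mathcal N$. Admissible states therefore have subsequences converging to a stationary state of norm $\mathcal N$. Condition (a) passes to the limit on compactly supported test functions. It excludes zeros on the loops that define the windings, so (b) passes to the limit too. The limit is nondegenerate, and local uniqueness extends the family through it.

The family thus reaches $\tau=1$. This proves (i) and (ii).

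By compactness of $[0,1]$, the whole family continues to large finite $\lambda$, where it is smooth in $\tau$. It converges to the hard-wall family in $H^1$, uniformly in $\tau$, because $\int(|DU|^2+V|U|^2)=\mu\mathcal N-\int|U|^4$ converges. It remains nondegenerate, since normalized $h\perp iU$ with $Q(h)\le0$ would have a nonzero limit with the same properties at $\lambda=\infty$.

At $\tau=0$ the finite-$\lambda$ ground states converge to the unique hard-wall ground state. By local uniqueness they lie on this family.

***Time evolution:*** This step is an adiabatic estimate of a known type [14], which we prove in the form needed. Fix $\lambda$, write $U(\tau)$ for its stationary family, and allow constants to depend on everything except $T$. Equation (1) reads $2i\dot u=E_\tau'(u)$, with

$$E_\tau(u)=\tfrac12\int\left(|Du|^2+V|u|^2+\tfrac12|u|^4\right),$$

and smooth solutions exist globally [15]. Let $\mathcal L=E_\tau''(U)-\mu$. Its form $Q$ is a compact perturbation of the squared $H^1$ norm, so nondegeneracy makes it uniformly coercive on $\langle iU,h\rangle=0$.

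While $u$ is near the family, write $u=e^{i\gamma}(U+h)$ with $\langle iU,h\rangle=0$, and let $\|h\|$ be the $H^1$ norm. Conservation of $\mathcal N$ gives $\langle U,h\rangle=O(\|h\|^2)$ and $\langle U,\partial_\tau U\rangle=0$. The excess energy is

$$G=E_\tau(u)-E_\tau(U)=\tfrac12Q(h)+O(\|h\|^3).$$

With $\nu=\mu+2\dot\gamma$, the equation of motion becomes

$$2i\dot h=\mathcal Lh+\nu(U+h)-2iT^{-1}\partial_\tau U+O(\|h\|^2). \tag{A12}$$

Pairing with $U$ and using the condition on $h$ gives $\nu=O(\|h\|+T^{-1})$. Differentiating the stationary equation gives $(\partial_\tau E'_\tau)(U)=-\mathcal L\partial_\tau U+(\partial_\tau\mu)U$. Together with Eq. (A12), this yields

$$T\dot G=-\langle\partial_\tau U,\mathcal Lh\rangle+O(\|h\|^2)=-\langle\partial_\tau U,2i\dot h\rangle+O(\|h\|^2+T^{-2}).$$

For a large constant $C$, the quantity

$$Y=G+T^{-1}\langle\partial_\tau U,2ih\rangle+CT^{-2}$$

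is comparable to $\|h\|^2+T^{-2}$ and obeys $|\dot Y|\le C'Y/T$. Since $h(0)=0$, Gronwall's inequality gives $\|h\|=O(1/T)$ on $[0,T]$. For large $T$ this also keeps $u$ near the family, and (iii) follows. If the parameters are then frozen, $G=O(T^{-2})$ is conserved, and the same bound holds for all later times.

***Release:*** Let $b=b_0\mathcal N^{-1/2}$, which is comparable to $\xi$, and let $w$ be the final hard-wall state. Define

$$\mathcal E(w)=\int|Dw|^2+\tfrac\mu2(1-|w|^2)^2,$$

with the integral over the whole square. We compare $w$ with $wg=\eta e^{i(\vartheta_{\rm cl}+vx)}$. The two have the same windings, so $g=(1+\alpha)e^{i\phi}$ with $\alpha\ge0$ and $\phi$ single valued. Using $Hw=0$ and Eq. (A1),

$$\mathcal E(wg)-\mathcal E(w)=\int\rho^2\left[|\nabla\alpha|^2+|g|^2|\nabla\phi|^2+2(|g|^2-1)\nabla\vartheta\cdot\nabla\phi\right]+\tfrac\mu2\rho^4(|g|^2-1)^2.$$

Completing the square in $\nabla\phi$ bounds this below by

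$$\int\rho^2|\nabla\alpha|^2-4\rho^2|\nabla\vartheta|^2\alpha^2+2\mu\rho^4\alpha^2.$$

This is nonnegative by Eq. (A11), which extends to Lipschitz $\alpha$ because $\rho$ vanishes linearly at the walls.

The amplitude $\eta$ minimizes $\mathcal E$ at $v=0$, and costs only $O(1)$ because $b\le C\xi$. Equation (A6) then gives $\mathcal E(w)\le4\pi N^2\ln(L/\xi)+C$. The dyadic bounds from Eq. (A9) make the current bounded in $L^1$, so passing to the laboratory frame changes only $C$. The physical energy is $(\hbar^2n/m)\mathcal E/2$, which proves Eq. (6). By (iii), the bound also holds for the actual solution when $\lambda$ and then $T$ are large.

By Lemma 2 and the same dyadic bounds, the vorticity $\omega=\mathrm{curl}\,\mathrm{Im}(\bar w\nabla w)$ at release tends to $2\pi N(\delta_{\mathbf r_+}-\delta_{\mathbf r_-})$ as $\xi\to0$, when tested against $C^1$ functions. Once the beams are off, the curl of the momentum equation and conservation of energy give

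$$\left|\frac d{dt}\int\zeta\,\omega\right|\le C\|\nabla^2\zeta\|_\infty\int|\nabla w|^2\le C\|\nabla^2\zeta\|_\infty\ln(L/\xi).$$

Taking $\zeta$ to be a fixed cutoff around either center gives the stated survival time.

For $N=1$ we use the theorem of Colliander and Jerrard [16]. It applies to data on the torus whose vorticity converges to finitely many distinct unit charges, and whose energy $\mathcal E/2$ at $v=0$ is at most $\pi\ln(1/\xi)$ per vortex plus a constant. Along subsequences $\xi\to0$, the vorticity then stays concentrated on Lipschitz paths for a time independent of $\xi$. Both hypotheses were verified above.
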